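# A Sampling Theorem for the Statistical Complexity of Chaotic Attractors

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the Bandt–Pompe entropy and statistical complexity of a chaotic flow depend on the sampling period $\tau$ and the pattern length $d$. De Micco et al. found numerically, for three flows and $d=6$, that the complexity peaks at a period $t_M$ comparable with the usual Takens delays. We prove that a maximum exists for every $d\ge6$ when the flow is mixing of all orders. The main result holds for every $C^2$ flow, in any dimension, with an ergodic SRB measure of entropy $h>0$, and for almost every observable. As $d\to\infty$, the normalized permutation entropy equals $\min\{1,h\tau/\ln d\}+o(1)$, uniformly for $\tau=O(\ln d)$. Below the critical period $(\ln d)/h$ the complexity obeys the same linear law. Hence the maximal complexity tends to $1$, and $t_M\ge(1-o(1))(\ln d)/h$. For the classical Lorenz attractor, $t_M$ is exactly of order $\ln d$.

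## 1. Introduction

Since the work of Kolmogorov and Sinai, a chaotic system has been understood as a source that produces information at a definite rate $h$. Ordinal patterns [1] give a simple way of recording that information. The statistical complexity [2,3], computed from their distribution, is widely used to tell chaos from noise [4].

A flow must be sampled before its patterns can be counted, and the classical criteria do not say how. The Nyquist–Shannon theorem requires a band-limited signal. Takens' theorem [5,6] accepts almost any delay.

De Micco, Fernández, Larrondo, Plastino and Rosso [7] proposed using the period $t_M$ that maximizes the complexity. They located such a maximum numerically for three attractors with $d=6$. They found it compatible with times derived from the autocorrelation, the mutual information and the spectrum, and conjectured that the criterion applies generally.

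Later studies of the dependence on the delay, such as [8,9], are numerical or heuristic. The closest rigorous results keep the delay fixed. Permutation entropy equals Kolmogorov–Sinai entropy for piecewise monotone interval maps [10], and bounds it from above in greater generality [11]; see also [12]. Politi [13] noted that increasing $d$ also refines the resolution, and the limit law of the empirical complexity at fixed $d$ is studied in [14]. We know of no previous theorem on the existence or position of $t_M$, or on the regime where $\tau$ grows with $d$.

We prove the existence observed in [7] and obtain a sharp sampling law. *A pattern of length $d$ carries at most about $\ln d$ units of information per sample. For an SRB measure, it records the full entropy production $h\tau$ until that capacity is reached.* The critical period is therefore $(\ln d)/h$. One consequence is that $t_M$ grows with $d$, so its agreement with the Takens delays cannot persist.

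Section 2 describes the flows and observables. Section 3 collects the facts on entropy that we need, and Section 4 reviews the complexity measure. The results are stated and proved in Section 5. Section 6 contains the conclusions.

## 2. Takens' reconstruction and typical observables

Let $\varphi_t$ be the flow of $\dot x=X(x)$, with $X$ of class $C^2$ on $\mathbb R^m$. Let $\mu$ be an ergodic invariant probability measure with compact support $K$. **Throughout, its entropy $h$ is assumed positive.** Then equilibria and periodic orbits carry no mass, and the largest Lyapunov exponent $\lambda$ is positive by Ruelle's inequality.

We cut $X$ off outside a large ball $\mathcal B\supset K$, so that $|X|\le V$ and $\|DX\|\le\Lambda$. The flow can then be regarded as a flow on a torus. The letters $\Gamma$ and $c$ denote large and small positive constants, which may change from line to line.

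As in Takens' theorem, degenerate observables must be excluded. We use polynomial perturbations, following [6,15]. Fix any $C^1$ function $s_0$, for instance a coordinate. Fix weights $w_\beta>0$, as small as desired, with $\sum_\beta w_\beta\|z^\beta\|_{C^1(\mathcal B)}<\infty$, where $\beta$ runs over multi-indices. Put
$$s(z)=s_0(z)+\sum_\beta a_\beta w_\beta z^\beta ,$$
with the $a_\beta$ independent and uniform on $[-1,1]$. We write $\mathbb P,\mathbb E$ for probability and expectation over $s$. A property holds for *typical* $s$ if it has probability one. All these observables are uniformly bounded and uniformly Lipschitz on $\mathcal B$.

**Lemma 1.** *For $x_1,\dots,x_n,y_1,\dots,y_n\in K$, put $b_j=\prod_i|y_j-x_i|\prod_{k\ne j}|y_j-y_k|$. Then*
$$\mathbb P\big(|s(y_j)-s(x_j)|\le\varepsilon\ \text{ for all }j\big)\le\Gamma_n\prod_j\min\{1,\varepsilon/b_j\}.$$

*Proof.* For each of the points $x_i$ and $y_k$ $(k\neq j)$, take the affine function that vanishes there and has unit gradient pointing towards $y_j$. Their product $p_j$ has degree $2n-1$ and bounded coefficients. It equals $b_j$ at $y_j$ and vanishes at the other points.

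Freeze the $a_\beta$ with $|\beta|\ge2n$, and regard the event as a subset $E$ of the cube of remaining coefficients. Adding $\sum t_jp_j$ to $s$ changes $s(y_j)-s(x_j)$ by $t_jb_j$. So, from any initial coefficient vector, the $t\in[-1,1]^n$ leading into $E$ have volume at most $2^n\prod_j\min\{1,\varepsilon/b_j\}$. The initial vectors from which $E$ can be reached lie in a fixed larger cube. Integrating over that cube bounds $2^n\operatorname{vol}E$ as required. ∎

If $X(x)\ne0$, then $\mathbb P(\nabla s(x)\cdot X(x)=0)=0$. By Fubini's theorem, a typical $s$ has $\nabla s\cdot X\ne0$ almost everywhere. This has two consequences.

- **(T1)** The probability that $s(\varphi_tx)$ is strictly monotone on $[0,T]$ tends to $1$ as $T\to0$.
- **(T2)** The law of $s(x)$ has no atoms. Indeed, an orbit crosses a given level transversally only countably often, and $\mu$ is invariant.

## 3. Entropy and the resolution of trajectories

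Write $B(x,r)$ for a Euclidean ball and
$$B_L(x,r)=\{y:|\varphi_ty-\varphi_tx|\le r\text{ for }0\le t\le L\}.$$
All but countably many of the maps $\varphi_t$ are ergodic [16]. We choose the unit of time so that $\varphi_1,\varphi_2,\dots$ are all ergodic; our results do not depend on this choice.

We use two published theorems. For $\mu$-almost every $x$,
$$\lim_{\eta\to0}\liminf_{L\to\infty}\frac{-\ln\mu(B_L(x,\eta))}{L}=h=\lim_{\rho\to0}\limsup_{L\to\infty}\frac{-\ln\mu(B_L(x,e^{-\rho L}))}{L}.\tag{1}$$
The first equality is due to Brin and Katok [17]. The second is due to Ben Ovadia and Rodriguez Hertz [18], for $C^{1+\beta}$ diffeomorphisms of closed manifolds. Both are stated for integer times. Intermediate times change the radii only by a factor $e^\Lambda$.

**Lemma 2.** *For each $\delta\in(0,h)$ there are $\eta,\rho>0$ with the following property. Let $K_\ell$ be the set of $x\in K$ such that, for all $L\ge\ell$,*

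- *(a) $\mu(B_L(x,\eta))\le e^{-(h-\delta)L}$;*
- *(b) $\mu(B_L(x,e^{-\rho L}))\ge e^{-(h+\delta)L}$;*
- *(c) $B(x,e^{-(\lambda+\delta)L})\subset B_L(x,\eta)$.*

*Then $\mu(K_\ell)\to1$ as $\ell\to\infty$. For $L\ge\ell$, the set $K_\ell$ can be partitioned into at most $e^{(h+\delta)L}$ sets, called $L$-cells. Two points of one $L$-cell stay within $4e^{-\rho L}$ of each other during $[0,L]$.*

*Proof.* Since $\varphi_1B_{L+1}(x,r)\subset B_L(\varphi_1x,r)$, the inner limits in (1) do not increase under $\varphi_1$. By ergodicity they are constant almost everywhere. So $\eta$ and $\rho$ can be chosen independently of $x$, with (a) and (b) holding for all large $L$.

For (c), the subadditive ergodic theorem gives an integer $q$ with $\int\ln\|D\varphi_q\|\,d\mu<q(\lambda+\delta/2)$. For small $\eta'$, the same bound holds for the integral of $g(x)=\ln\sup_{B(x,\eta')}\|D\varphi_q\|$. By Birkhoff's theorem, for almost every $x$,
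$$\sum_{i<k}g(\varphi_{iq}x)\le\Gamma(x)+kq(\lambda+\delta/2)\quad\text{for all }k.$$
Take $L$ so large that $e^{\Gamma(x)-\delta L/2}\le\eta'$. By induction, an initial separation of at most $e^{-(\lambda+\delta)L}$ stays below $e^{\Gamma(x)-\delta L/2}$ at all multiples of $q$ up to $L$. Intermediate times cost a factor $e^{\Lambda q}$. This proves (c) for large $L$.

Finally, take a maximal subset of $K_\ell$ whose points are more than $2e^{-\rho L}$ apart in the metric defining $B_L$. By (b) it has at most $e^{(h+\delta)L}$ points. Assigning each point of $K_\ell$ to a nearest one gives the cells. ∎

By (a) and (c), with $\delta$ small,
$$\mu\{x:\mu(B(x,r))\le r^{h/(2\lambda)}\}\to1\quad\text{as }r\to0.\tag{2}$$

The next lemma excludes very close early returns. It uses the compression idea of Ornstein and Weiss [19].

**Lemma 3.** *For every $\gamma>0$, as $L\to\infty$,*
$$\mu\{x:|\varphi_tx-x|\ge\min\{t,1\}e^{-\gamma L}\text{ for all }0<t\le L\}\to1 .$$

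*Proof.* Almost every $x$ is neither fixed nor periodic, so $\inf_{0<t\le1}|\varphi_tx-x|/t>0$. This handles $t\le1$.

Suppose that $|\varphi_tx-x|<e^{-\gamma L}$ for some $t\in[1,L]$. Round $t$ down to $t'\in1+L^{-2}\mathbb Z$; there are at most $L^3$ possible values. Put $b=\gamma/(2\Lambda)$. Gronwall's inequality gives
$$|\varphi_{u+t'}x-\varphi_ux|\le e^{-\gamma L/2}+VL^{-2}\qquad(0\le u\le bL).$$
Applying this at most $bL+1$ times shows that $\varphi_vx$ is within $o(1)$ of $\varphi_{v\bmod t'}x$ for all $v\le t'+bL$.

Now use Lemma 2 with $\delta<b$ and $\ell=\delta L$. For large $L$, such points with the same $t'$ and the same $(t'+\delta L)$-cell lie in a single ball $B_{t'+bL}(y,\eta)$, with $y\in K_\ell$. By (a), the exceptional points of $K_\ell$ have total measure at most
$$L^3\exp\{L[2\delta+(h+\delta)\delta-(h-\delta)b]\}.$$
This tends to zero if $\delta$ is small enough. ∎

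## 4. The statistical complexity of the Bandt–Pompe distribution

Given $\tau>0$, put $x_j=\varphi_{j\tau}x$. The ordinal pattern of $x$ is the permutation that sorts $s(x_0),\dots,s(x_{d-1})$, with ties broken by index. Let $P=P_{d,\tau}$ be its law under $\mu$, and let $P_e$ be the uniform law on the $N=d!$ patterns.

Write $S$ for the Shannon entropy of a law or of a random variable. The quantifiers of [3,7] are
$$H=\frac{S(P)}{\ln N},\qquad J=S\Big(\frac{P+P_e}2\Big)-\frac{S(P)+S(P_e)}2,\qquad Q=\frac J{J_{\max}},\qquad C=QH.$$
Here $J_{\max}$ is the value of $J$ at a point mass. It is at most $\ln2$ and tends to $\ln 2$ as $N\to\infty$. We write $H_d(\tau)$ and $C_d(\tau)$ for the values at $P_{d,\tau}$.

The divergence $J$ does not increase when patterns are grouped, and it is bounded by a constant times the total variation distance [20]. Thus, as $d\to\infty$:

- **(Q1)** $Q\to1$ if some sets $E$ of patterns have $P(E)\to1$ and $P_e(E)\to0$.
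- **(Q2)** $Q\to0$ if $P-P_e\to0$ in total variation.

We also need an explicit bound for the lower edge of the entropy–complexity plane.

**Lemma 4.** *If $N\ge720$, then $C\ge\frac12H(1-H)$.*

*Proof.* With $t_i=Np_i\in[0,N]$, we have $J=N^{-1}\sum f(t_i)$ and $(1-H)\ln N=N^{-1}\sum g(t_i)$, where
$$f(t)=\tfrac12\Big[t\ln t-(1+t)\ln\tfrac{1+t}2\Big],\qquad g(t)=t\ln t-t+1.$$
Put $\psi=f-\frac{\ln2}{2\ln N}g$. Then $\psi(1)=\psi'(1)=0$ and
$$\psi''(t)=\frac1{2t}\Big(\frac1{1+t}-\frac{\ln2}{\ln N}\Big).$$
So $\psi$ is convex, hence nonnegative, up to $t=\log_2N-1>1$, and it is concave afterwards. Moreover,
$$2\psi(N)\ge\frac{(N-1)\ln2}{\ln N}+\ln2-\ln(N+1)-1>0 .$$
Hence $\psi\ge0$ on $[0,N]$. This gives $J\ge\frac12(1-H)\ln2$, and so $Q\ge\frac12(1-H)$. ∎

## 5. Results

### 5.1 Preliminaries

A typical observable rarely produces near-ties, and this holds at all lags simultaneously.

**Lemma 5.** *For each $\gamma>0$ there are $c>0$ and sets $\Omega_L$ with $\mu(\Omega_L)\to1$ such that, for typical $s$ and all large integers $L$,*
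$$\mu\{x\in\Omega_L:|s(\varphi_tx)-s(x)|\le e^{-\gamma L}\}\le e^{-cL}\quad\text{for all }t\in[L^{-2},L].$$
*In particular, for typical $s$, we have $\mu\{s\circ\varphi_t=s\}=0$ for every $t>0$.*

*Proof.* Put $\varepsilon=e^{-\gamma L}$ and $r=\varepsilon^{1/12}$. Let $\Omega_L$ consist of the $x$ such that $\mu(B(x,r))\le r^{h/(2\lambda)}$ and $|\varphi_tx-x|\ge r$ for all $t\in[L^{-2},L]$. By (2) and Lemma 3, $\mu(\Omega_L)\to1$.

For fixed $t$, put $E_t=\{x\in\Omega_L:|s(\varphi_tx)-s(x)|\le\Gamma\varepsilon\}$. Call $(x,x')\in\Omega_L^2$ *separated* if $|x-x'|$, $|x-\varphi_tx'|$ and $|x'-\varphi_tx|$ are all at least $r$. The other pairs have measure at most $3r^{h/(2\lambda)}$.

For a separated pair, apply Lemma 1 with $(y_1,y_2)=(x,x')$ and $(x_1,x_2)=(\varphi_tx,\varphi_tx')$. Since $b_j\ge r^3$, we get $\mathbb P(x,x'\in E_t)=O(\varepsilon^{3/2})$.

Take an $\varepsilon$-net of $[L^{-2},L]$ with $O(L/\varepsilon)$ points. By Markov's inequality, the probability that the separated pairs in $E_t^2$ have measure above $\varepsilon^{1/4}$ for some net point $t$ is $O(L\varepsilon^{1/4})$. This is summable in $L$. By Borel–Cantelli, for typical $s$ and large $L$,
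$$\mu(E_t)^2\le\varepsilon^{1/4}+3r^{h/(2\lambda)}$$
at every net point. Moving $t$ to the net changes $s(\varphi_tx)$ by $O(\varepsilon)$, which the constant in $E_t$ absorbs. The last assertion follows by letting $L\to\infty$. ∎

### 5.2 Main findings

The first result establishes the maximum reported in [7].

**Theorem 1.** *Suppose that $\mu$ is mixing of all orders. For typical $s$ and every $d\ge6$, the function $C_d$ is continuous and attains its supremum over $(0,\infty)$. The maximum is at least $1/8$.*

We denote any maximizing period by $t_M(d)$. The main result needs no mixing assumption.

**Theorem 2 (sampling law).** *Let $\kappa=\min\{1,h/\lambda\}$. For typical $s$, the following hold as $d\to\infty$.*

*(i) For every $A>0$, uniformly in $0<\tau\le A\ln d$,*
$$\min\Big\{\kappa,\frac{h\tau}{\ln d}\Big\}-o(1)\le H_d(\tau)\le\min\Big\{1,\frac{h\tau}{\ln d}\Big\}+o(1).$$

*(ii) For every $\alpha<\kappa/h$, uniformly in $0<\tau\le\alpha\ln d$,*
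$$C_d(\tau)=\frac{h\tau}{\ln d}+o(1).$$

An SRB measure is one with absolutely continuous conditional measures on unstable manifolds. For such a measure, $h$ is the sum of the positive exponents [21]. Hence $\kappa=1$, and the two bounds in (i) coincide:
$$\boxed{\,H_d(\tau)=\min\{1,\;h\tau/\ln d\}+o(1).\,}\tag{3}$$

**Corollary.** *For typical $s$, any maximizers satisfy*
$$\liminf_{d\to\infty}\frac{t_M(d)}{\ln d}\ge\frac1{\max\{h,\lambda\}}.$$
*If $\mu$ is an SRB measure, then $\sup_\tau C_d(\tau)\to1$, and for each $\theta\in(0,1)$,*
$$\inf\{\tau:C_d(\tau)\ge\theta\}=(\theta+o(1))\,\frac{\ln d}h .$$

*Proof.* Let $\alpha<\alpha'<\kappa/h=1/\max\{h,\lambda\}$. By (ii), $C_d\le h\alpha+o(1)$ on $(0,\alpha\ln d]$, while $C_d(\alpha'\ln d)\to h\alpha'$. This gives the first claim. The others follow from (ii) with $\kappa=1$, since $C\le1$. ∎

The Lorenz system with $(\sigma,r,b)=(10,28,8/3)$ has an SRB measure with $h=\lambda>0$ [22,23]. This measure is Bernoulli [24], hence mixing of all orders. All the preceding results therefore apply to it, and the maximum can also be bounded from the other side.

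**Theorem 3.** *For the classical Lorenz attractor there is a constant $A$ such that, for typical $s$, $\sup_{\tau\ge A\ln d}C_d(\tau)\to0$. Consequently, for large $d$,*
$$(1-o(1))\frac{\ln d}h\le t_M(d)\le A\ln d .$$

### 5.3 Existence of the maximum

*Proof of Theorem 1.* By Lemma 5, at any given $\tau$ almost every orbit has no ties, so its pattern is locally constant in $\tau$. Dominated convergence shows that $P_{d,\tau}$ is continuous in $\tau$.

As $\tau\to0$, (T1) concentrates $P$ on the two monotone patterns. Hence
$$\limsup_{\tau\to0}C_d\le\limsup_{\tau\to0}H_d\le\frac{\ln2}{\ln720}<\frac18 .$$
As $\tau\to\infty$, the law of $(x_0,\dots,x_{d-1})$ converges weakly to $\mu^{\otimes d}$. By (T2), $P\to P_e$, so $H_d\to1$ and $C_d\to0$.

Thus $H_d=1/2$ at some period, and there $C_d\ge1/8$ by Lemma 4. The set $\{C_d\ge1/8\}$ is a nonempty compact subset of $(0,\infty)$, and the maximum is attained on it. ∎

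### 5.4 The upper bound in the sampling law

Fix $\alpha>0$ and $\delta\in(0,h)$. We claim that for each $\tau\le\alpha\ln d$ there is a set $E$ of patterns with
$$\ln|E|\le(h+2\delta)\alpha d\ln d,\qquad P(E)=1-o(1),\tag{4}$$
uniformly in $\tau$.

Put $L=\lceil\alpha d\ln d\rceil$. If $\tau<L^{-2}$, then $d\tau\to0$, and by (T1) the two monotone patterns suffice.

Otherwise, encode the pattern by its inversion counts
$$e_i=\#\{j>i:s(x_j)<s(x_i)\},\qquad0\le i<d.$$
Choose a representative of each $L$-cell of $K_L$. Within a cell, every $s(x_j)$ varies by $O(e^{-\rho L})$. So $e_i$ agrees with its value at the representative unless $|s(x_j)-s(x_i)|\le e^{-\rho L/2}$ for some $j>i$. By Lemma 5 and invariance, this event has probability at most
$$\omega_d=1-\mu(\Omega_L)+de^{-cL}\to0 .$$
By Markov's inequality, with probability $1-o(1)$ the code differs from that of a representative in at most $d\sqrt{\omega_d}$ places. There are at most $e^{(h+\delta)L}\,2^d\,d^{\,d\sqrt{\omega_d}}$ such codes. This proves (4).

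Since $S(P)\le\ln2+\ln|E|+(1-P(E))\ln d!$, we obtain $H_d(\tau)\le(h+2\delta)\alpha+o(1)$. Applying this to a fine finite grid of values of $\alpha$, and letting $\delta\to0$, gives the upper bound in (i).

If $h\alpha<1$ and $\delta$ is small, (4) also gives $P_e(E)\to0$. By (Q1), $Q\to1$ uniformly for $\tau\le\alpha\ln d$. Part (ii) will therefore follow from part (i).

### 5.5 The lower bound in the sampling law

We show that short blocks of samples have the required entropy, and then that different blocks share little information. The collision estimate in Step 2 is a relative of the energy method for typical observables [15,25].

Fix $A\ge1$ and a small $\delta>0$, and take $\eta,\rho$ from Lemma 2. Put $\ell=\delta\ln d$ and fix an integer
$$n\ge\max\{5/\delta,\ 2/(\rho\delta)\}.$$
Below, the constants in $O(\delta)$ depend only on $h,\lambda,A$, and $d$ is large in terms of all the fixed parameters. It suffices to prove
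$$S(P)\ge d\big[\min\{h\tau,\kappa\ln d\}-O(\delta)\ln d\big]\tag{5}$$
and then let $\delta\to0$ and $A\to\infty$ along sequences. For $\tau<\ell$ the bound is trivial, so assume $\ell\le\tau\le A\ln d$.

Let $G=G_\tau$ be the set of $x$ such that

- $\varphi_{j\tau+k\ell}\,x\in K_\ell$ for all integers $0\le j<n$ and $0\le k\le A/\delta$;
- $|x_i-x_j|\ge d^{-\delta/n}$ for $0\le i<j<n$.

The number of conditions is bounded. By Lemma 2, and Lemma 3 with $L=nA\ln d$, we have $\mu(G)\to1$ uniformly in $\tau$.

**Step 1: the mass of a tube.** For any centres $z_j$ and radii $r_j\ge1/d$, we claim that
$$\mu\{y\in G:|y_j-z_j|\le r_j\text{ for }j<n\}\le\prod_{j<n}d^{O(\delta)}\max\{e^{-h\tau},r_j^\kappa\}.\tag{6}$$

Let $t_j$ be the largest multiple of $\ell$ not exceeding
$$\theta_j=\min\Big\{\tau,\ \frac{\ln^+(1/(2r_j))}{\lambda+\delta}\Big\}.$$
Split the set in (6) according to the $(\tau-t_j+\ell)$-cells containing the points $\varphi_{j\tau+t_j}y$, for $j<n$. There are at most $\prod_je^{(h+\delta)(\tau-t_j+\ell)}$ pieces.

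Take two points of one piece. If $t_j>0$, they are $\eta$-close during $[j\tau,j\tau+t_j]$ by Lemma 2(c). They are $\eta$-close during $[j\tau+t_j,(j+1)\tau]$ because they share a cell. So each piece has measure at most $e^{-(h-\delta)n\tau}$, by Lemma 2(a).

Since $t_j\ge\theta_j-\ell$, the total measure is at most $\prod_jd^{O(\delta)}e^{-h\theta_j}$. Finally, $h/(\lambda+\delta)\ge\kappa-O(\delta)$ and $r_j\ge1/d$ give
$$e^{-h\theta_j}\le d^{O(\delta)}\max\{e^{-h\tau},r_j^\kappa\}.$$
This proves (6).

**Step 2: the entropy of one block.** Define
$$W_\tau=(\mu\times\mu)\{(x,y)\in G^2:|s(x_j)-s(y_j)|\le2/d\text{ for }j<n\}.$$
For $x,y\in G$, let $D_j$ be the distance from $y_j$ to $\{x_0,\dots,x_{n-1}\}$. At most one $x_i$ is closer to $y_j$ than $d^{-\delta/n}/2$. So in Lemma 1,
$$b_j\ge D_j\,(d^{-\delta/n}/2)^{2n-2}\ge c\,d^{-2\delta}D_j .$$
The pair $(x,y)$ therefore contributes to $W_\tau$ with probability at most $\Gamma\prod_jd^{2\delta}\min\{1,1/(dD_j)\}$.

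Fix $x$. Classify $y$ by recording, for each $j$, the $x_i$ nearest to $y_j$ and the least $r_j\in\{1/d,2/d,4/d,\dots\}$ with $D_j\le r_j$. There are $O((\ln d)^n)$ classes. Each is contained in a tube as in (6), and on it $\min\{1,1/(dD_j)\}\le2/(dr_j)$. Because $\kappa\le1$,
$$\frac{\max\{e^{-h\tau},r^\kappa\}}{dr}\le M:=\max\{e^{-h\tau},d^{-\kappa}\}\qquad\text{for }r\ge1/d.$$
Summing over classes and integrating over $x$ gives $\mathbb EW_\tau\le(d^{O(\delta)}M)^n$.

Take a $d^{-2}$-net of $[\ell,A\ln d]$ with at most $d^3$ points. The probability that $W_\tau$ exceeds $d^5$ times this bound at some net point is at most $d^{-2}$. Since $d^5\le d^{\delta n}$, Borel–Cantelli shows that for typical $s$ and large $d$,
$$W_\tau\le(d^{O(\delta)}M)^n\quad\text{at every net point}.\tag{7}$$

Now let $\tau$ be arbitrary, and put
$$Y_j=\lfloor d\,s(x_j)\rfloor,\qquad Y^{(b)}=(Y_{bn},\dots,Y_{bn+n-1}).$$
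Let $\tau'$ be the nearest net point. Replacing $\tau$ by $\tau'$ changes each of the first $n$ samples by $O(d^{-2})$. So two points of $G_{\tau'}$ with the same $Y^{(0)}$ form a pair counted in $W_{\tau'}$.

The entropy of a law is at least minus the logarithm of its collision probability. Conditioning on $G_{\tau'}$ and using (7), we get
$$S(Y^{(0)})\ge\mu(G_{\tau'})\ln\frac{\mu(G_{\tau'})^2}{W_{\tau'}}\ge n\big[\min\{h\tau,\kappa\ln d\}-O(\delta)\ln d\big].\tag{8}$$

**Step 3: joining the blocks.** Let $k=\lfloor d/n\rfloor$. For $0\le b<k$, let $Z_b$ be the $n\tau$-cell of $K_\ell$ containing $\varphi_{bn\tau}x$, or the symbol $*$ if there is none. By the choice of $n$, two orbits in one cell stay within $4d^{-2}$ during the block. So, given $Z_b\ne*$, each $Y_j$ of the block takes at most two values. In any case it takes $O(d)$ values. As $\mu(Z_b=*)\to0$,
$$S(Z_b)\le(h+\delta)n\tau+1,\qquad S(Y^{(b)}\mid Z_b)=o(\ln d).\tag{9}$$

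Choose a finite partition $\xi$ with $\mu$-null boundaries whose entropy under $\varphi_1$ is at least $h-\delta$. The $\xi$-itinerary of $x$ at the integer times in $[0,kn\tau)$ has entropy at least $(h-\delta)kn\tau$.

Each symbol of this itinerary can be predicted from the corresponding $Z_b$. An error requires that $Z_b=*$ or that the orbit be within $4d^{-2}$ of $\partial\xi$ at that time, which has probability $o(1)$. Fano's inequality, applied to each symbol, yields
$$S(Z_0,\dots,Z_{k-1})\ge(h-2\delta)kn\tau.\tag{10}$$

By the chain rule, stationarity, (9) and (10),
$$\begin{aligned}S(Y_0,\dots,Y_{d-1})&\ge S(Z_0,\dots,Z_{k-1})-\sum_bS(Z_b\mid Y^{(b)})\\&=S(Z_0,\dots,Z_{k-1})-\sum_b\big[S(Z_b)+S(Y^{(b)}\mid Z_b)-S(Y^{(b)})\big]\\&\ge k\big[S(Y^{(0)})-3\delta n\tau-o(\ln d)\big].\end{aligned}\tag{11}$$

**Step 4: from values to patterns.** The sequence $(Y_j)$ is determined by the ordinal pattern together with the multiset of its values; this counting device is familiar from finite alphabets [12]. There are only $e^{O(d)}$ multisets of size $d$ drawn from $O(d)$ values. Hence
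$$S(P)\ge S(Y_0,\dots,Y_{d-1})-O(d).$$
Together with (8) and (11), this proves (5) and completes the proof of Theorem 2. ∎

### 5.6 The Lorenz attractor

The upper bound in Theorem 3 holds for any flow with the following two properties, for some $\Gamma,\gamma>0$.

- **(M1)** If $f$ and $F$ are bounded by $1$ and $\Theta$-Lipschitz in each variable, with $\Theta\ge1$, then for $\tau\ge1$ and $k\ge1$,
$$|\operatorname{Cov}(f(x_0),F(x_1,\dots,x_k))|\le\Gamma k\Theta e^{-\gamma\tau}.$$
- **(M2)** $\mu(B(z,r))\le\Gamma r^\gamma$ for all $z$ and $r$.

**These properties imply the bound.** By Lemma 1 with $n=1$ and (M2),
$$\mathbb E\,(\mu\times\mu)\{|s(x)-s(y)|\le\varepsilon\}=O(\varepsilon^{1/2}+\varepsilon^{\gamma/2}).$$
Take $\varepsilon=d^{-a}$, with $a$ so large that this is $O(d^{-5})$. By Markov's inequality and Borel–Cantelli, the measure is at most $d^{-3}$ for typical $s$ and large $d$.

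For a set $E$ of patterns, define
$$\Psi(z_0,\dots,z_{d-1})=\mathbf 1\{\text{pattern of }(s(z_j))\in E\}\,\min\Big\{1,\ \varepsilon^{-1}\min_{i\ne j}|s(z_i)-s(z_j)|\Big\}.$$
This function is $O(d^a)$-Lipschitz in each variable. Also,
$$P(E)\ge\int\Psi(x_0,\dots,x_{d-1})\,d\mu,\qquad\int\Psi\,d\mu^{\otimes d}\ge P_e(E)-1/d .$$

Replace $x_0,x_1,\dots$ successively by independent points with law $\mu$. At step $j$, integrate out the earlier variables to obtain $\Psi_j(z_j,z_{j+1},\dots)$. A Lipschitz partition of unity $(f_i)$ with centres $\zeta_i$ approximates this function, within $d^{-2}$, by
$$\sum_if_i(z_j)\,\Psi_j(\zeta_i,z_{j+1},\dots).$$
The number of terms and their Lipschitz constants are polynomial in $d$. By (M1), the step changes the integral by at most $2d^{-2}+d^{\Gamma}e^{-\gamma\tau}$. Thus, for every $E$,
$$P(E)\ge P_e(E)-3/d-d^{\Gamma+1}e^{-\gamma\tau}.$$
With $A=(\Gamma+2)/\gamma$, we get $P-P_e\to0$ in total variation, uniformly for $\tau\ge A\ln d$. Then $C_d\to0$ there by (Q2). The Corollary gives the bounds on $t_M$.

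**The Lorenz flow has these properties.** We use the following description from Araújo and Melbourne [26], which builds on [27].

1. There is a full-branch, uniformly expanding map $T$ of $[0,1]$ with a bounded invariant density. There is a roof function $R$ with $\inf R>0$, $|R'|\le\Gamma|T'|$ and exponential tails. Let $T_t$ be the suspension semiflow on $\{(y,u):0\le u<R(y)\}$.
2. The Lorenz flow and $T_t$ have a common measure-preserving extension. In it, $x=\varphi_ux'$, where $x'$ lies in a cross-section, on the local strong stable leaf of a point $\iota(y)$, and $\iota$ is a $C^1$ curve. Hence $|\varphi_tx-\varphi_{t+u}\iota(y)|\le\Gamma e^{-ct}$ for $t\ge0$.
3. By [26, Theorem 2.1], $|\operatorname{Cov}(v,w\circ T_t)|\le\Gamma e^{-ct}\|v\|\,\|w\|_\infty$. Here $\|v\|$ is the sum of the supremum norms and the Hölder constants in $y$ of $v$ and its first two derivatives along the semiflow.

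The map $T$ is the quotient, by the $C^1$ stable foliation, of a return map with return time $R$. Therefore $|T'|\le\Gamma e^{\Lambda R}$.

To prove (M1), shift all times by $\sigma=\theta\tau$, with $\theta>0$ small. By item 2, at a cost $O(k\Theta e^{-c\sigma})$ the two functions can be replaced by $v_0$ and $w\circ T_\tau$, where
$$v_0(y,u)=f(\varphi_{\sigma+u}\iota(y)),\qquad w(y,u)=F\big((\varphi_{\sigma+u+j\tau}\iota(y))_{0\le j<k}\big).$$

It remains to smooth $v_0$. Put $\varepsilon=e^{-\sigma}$, and let $\tilde f$ be a mollification of $f$ at scale $\varepsilon$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ below $1$ and to $1$ above $2$. On the branches of $T$ where $\sup R\le\sigma$, set
$$v=\tilde f(\varphi_{\sigma+u}\iota(y))\;\chi\Big(\frac u\varepsilon\Big)\,\chi\Big(\frac{R(y)-u}\varepsilon\Big)\,\chi\Big(\frac{\operatorname{dist}(Ty,\{0,1\})}\varepsilon\Big).$$
Set $v=0$ on the other branches.

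This function vanishes near the floor, the roof and the ends of each branch. The bounds on $T'$ and $R'$ then give $\|v\|\le\Gamma e^{\Gamma\sigma}$. The three cutoffs affect a set of measure $O((1+\sigma)\varepsilon)$, and the discarded branches have measure $O(e^{-c\sigma})$. So $\|v-v_0\|_{L^1}=O(\Theta e^{-c\sigma})$.

By item 3, the covariance in (M1) is $O(k\Theta e^{-c\theta\tau}+e^{(\Gamma\theta-c)\tau})$. Taking $\theta$ small proves (M1).

For (M2), note that $|X|$ is bounded below on the cross-section and $|X(\varphi_ux')|\ge e^{-\Lambda u}|X(x')|$. The exponential tails of $R$ then give $\mu\{|X|\le\sqrt r\}=O(r^c)$.

If instead $|X(x)|>\sqrt r$, then during $[0,1/(4\Lambda)]$ the velocity component along $X(x)$ stays above $\sqrt r/2$. In that interval the orbit spends time at most $4\sqrt r$ in any ball of radius $r$. Averaging over $x$ gives $\mu(B(z,r))=O(r^c+\sqrt r)$. This proves (M2), and with it Theorem 3. ∎

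## 6. Conclusions

The complexity maximum observed in [7] exists for typical observables of every flow considered here that is mixing of all orders. Its position, however, is not a characteristic time of the signal. The autocorrelation, mutual-information and Nyquist times do not depend on $d$, whereas $t_M$ grows at least logarithmically with $d$.

Equation (3) supplies the counterpart of the Nyquist interval for ordinal patterns. For an SRB measure and $\tau=\alpha\ln d$, the pattern entropy per unit time, $S(P)/(d\tau)$, tends to $\min\{h,1/\alpha\}$. The full rate $h$ is retained exactly when $\alpha\le1/h$. The same threshold marks the first period at which the complexity comes close to its maximum.

The theorems concern exact pattern probabilities and typical observables. They cover almost every small perturbation of a coordinate, but not necessarily the coordinate itself. The asymptotic law gives no numerical value of $t_M$ at $d=6$. We have not verified the hypotheses for the particular parameter values simulated in [7]. Uniqueness of the maximizer remains open, as does the existence of a limit for $t_M(d)/\ln d$.
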